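\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the structure theorem]{A short proof of the structure theorem for stochastic processes indexed by the discrete hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a stationary family of events indexed by the hypercube $A^n$, where $|A|=k\ge 2$. Dodos and Tyros proved that either its joint probabilities along combinatorial lines are close to those of independent events, or it correlates with an intersection of insensitive processes. We derive this dichotomy from a single one-sided estimate for success runs, which is proved by a short induction. The argument is self-contained, and it lowers the loss in the theorem from $4^{k-1}$ to $O(k^2)$. It also covers correlations over arbitrary subsets of the hypercube.
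\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{s1}

\subsection{Motivation/Overview}

Let $A$ be a finite alphabet with at least two letters, and let $\langle D_t:t\in A^n\rangle$ be a stochastic process, that is, a family of events in a probability space $(\Omega,\mathcal F,\PP)$. Suppose that each $D_t$ has probability about $\ee$. Under independence, any $p$ of these events would occur together with probability about $\ee^p$. The structure theorem of Dodos and Tyros \cite{DT} identifies the obstruction when this prediction fails on a combinatorial line. Our purpose is to give a simpler proof of their theorem.

A \emph{variable word} of length $n$ is an element $v$ of $(A\cup\{x\})^n\setminus A^n$, where $x\notin A$ is a fixed symbol. Substituting $\alpha\in A$ for $x$ gives a word $v(\alpha)\in A^n$, and the set $\{v(\alpha):\alpha\in A\}$ is called a \emph{combinatorial line}. The hypothesis of the theorem is the following condition, which goes back to Furstenberg and Katznelson \cite{FK}.

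\begin{defn}[Stationarity]
The process $\langle D_t:t\in A^n\rangle$ is \emph{$\eta$-stationary} if
\[ \Big|\PP\Big(\bigcap_{\alpha\in\Gamma}D_{v(\alpha)}\Big)-\PP\Big(\bigcap_{\alpha\in\Gamma}D_{w(\alpha)}\Big)\Big|\le\eta \]
whenever $\Gamma\subseteq A$ is nonempty and $v,w$ are variable words of length $n$.
\end{defn}

The obstruction is expressed through a notion which originates in the work of Shelah~\cite{Sh}.

\begin{defn}[Insensitivity]
Let $\alpha,\beta$ be distinct letters. A process $\langle E_t:t\in A^n\rangle$ is \emph{$(\alpha,\beta)$-insensitive} if $E_s=E_t$ whenever $s$ and $t$ differ only at coordinates where both take values in $\{\alpha,\beta\}$.
\end{defn}

\subsection{The main result}

We set
\begin{equation} \label{eK}
K_2\coloneqq 4 \quad\text{and}\quad K_k\coloneqq\frac{k(3k-1)}{2}\ \text{ for } k\ge 3.
\end{equation}
Since $K_3=12$ and $K_{k+1}\le 2K_k$ for $k\ge 3$, we have $K_k\le 4^{k-1}$ for every $k\ge 2$.

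\begin{thm} \label{main}
Let $k\ge 2$ and $n\ge 1$ be integers, and suppose that $\ee,\sigma,\eta>0$ satisfy
\begin{equation} \label{epar}
\ee\le 1-\frac{1}{2k},\qquad \sigma\le\frac{\ee^{k-1}}{2k},\qquad \eta\le\frac{\sigma}{K_k}.
\end{equation}
If $|A|=k$ and $\langle D_t:t\in A^n\rangle$ is an $\eta$-stationary process with $|\PP(D_t)-\ee|\le\eta$ for all $t$, then at least one of the following holds.
\begin{enumerate}
\item[(i)] Every nonempty subset $G$ of a combinatorial line of $A^n$ satisfies
\[ \Big|\PP\Big(\bigcap_{t\in G}D_t\Big)-\ee^{|G|}\Big|\le\sigma. \]
\item[(ii)] There are a letter $\beta\in A$, a nonempty set $\Gamma\subseteq A\setminus\{\beta\}$ and, for each $\alpha\in\Gamma$, an $(\alpha,\beta)$-insensitive process $\langle E^\alpha_t:t\in A^n\rangle$ such that the events $S_t\coloneqq\bigcap_{\alpha\in\Gamma}E^\alpha_t$ satisfy
\begin{equation} \label{econc}
\PP(S_t)\ge\frac{\ee^{k-1}}{2k}\quad\text{and}\quad \PP(D_t\,|\,S_t)\ge\ee+\frac{\sigma}{K_k}
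\end{equation}
for all $t\in A^n$ in which $\beta$ occurs.
\end{enumerate}
\end{thm}

Theorem \ref{main} contains \cite[Theorem 1.6]{DT}.\footnote{Results of \cite{DT} are numbered as in the arXiv version.} That result assumes $n\ge k$, has $4^{k-1}$ in place of $K_k$ in both \eqref{epar} and \eqref{econc}, and bounds $\PP(S_t)$ from below by $\ee^{k-1}/(4k)$.

In \cite{DT} the structure theorem leads to a proof of the density Hales--Jewett theorem \cite{FK}. The latter has several other proofs, including \cite{Au,P,DKT} and a recent short one by Hubi\v{c}ka, Kone\v{c}n\'y and Todor\v{c}evi\'c \cite{HKT}, and Austin's paper \cite{Au} contains a related infinitary structural result. For the structure theorem itself we know of no earlier proof besides the original one.

\subsection{Correlations over arbitrary sets}

Dodos and Tyros also extended their dichotomy from lines to general configurations \cite[Theorems 7.2 and 8.5]{DT}. Our basic estimate makes no reference to the hypercube, and in Section \ref{s4} we deduce both extensions from it, with the same improvement of the constants. That section is not needed for Theorem \ref{main}.

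\subsection{Outline of the argument}

The proof in \cite{DT} fixes a geometric sequence of thresholds and selects a smallest set of letters whose correlation violates its threshold. It then treats supercorrelation and subcorrelation separately. In each case it builds a structured process and estimates a quotient, using the pseudorandomness of the smaller sets of letters.

We replace these steps with one inequality. For three events on a line, consider the partition
\[ \Omega=(X_1\cap X_2\cap X_3)\sqcup(X_1^\complement\cap X_2\cap X_3)\sqcup(X_2^\complement\cap X_3)\sqcup X_3^\complement. \]
Read each cell from left to right. The probability of its first factor is known, and \emph{all later factors are uncomplemented}. If (ii) fails, then each later factor multiplies the probability by at most about $\ee$, unless the probability is already small enough. Hence no cell is much more likely than it would be under independence. Since the probabilities add up to $1$, no cell is much less likely either, and this is (i). Thus the induction carries only upper bounds, and the sign of the deviation never has to be identified. The errors accumulate additively, which explains the polynomial loss.

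Several ingredients are borrowed. The use of the projections $t\mapsto t^{\beta\to\alpha}$ to produce insensitive objects comes from \cite{P}, \cite[Lemma 10]{DKT} and \cite{DT}, and conditioning events with one complemented factor already appear in \cite{DT}. Partitions like the one above are used in \cite{P} and \cite[Corollary 11]{DKT} to locate, by averaging, a cell on which a further set is dense. Exposing the factors one at a time is the familiar hybrid argument (see \cite{Y}). Our contribution is to apply this last device to the cells themselves, starting from the complemented factor. No result of these papers is used in the proofs.

\section{Combinatorial background} \label{s2}

We write $[p]=\{1,\dots,p\}$ and $X^\complement=\Omega\setminus X$. An intersection of no events is $\Omega$.

\subsection{Projections}

For a word $t$ over $A$ and $\alpha,\beta\in A$, let $t^{\beta\to\alpha}$ be the result of changing each $\beta$ in $t$ to $\alpha$. If two words differ only at coordinates where both take values in $\{\alpha,\beta\}$, then they have the same image. So, for $\alpha\ne\beta$, a process which depends on $t$ only through $t^{\beta\to\alpha}$ is $(\alpha,\beta)$-insensitive.

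\subsection{Runs} \label{ssruns}

Let $X_1,\dots,X_p$ be events, and let $j\in[p]$. The \emph{runs} ending at $j$ are
\[ R_{0,j}\coloneqq X_1\cap\dots\cap X_j \quad\text{and}\quad R_{i,j}\coloneqq X_i^\complement\cap X_{i+1}\cap\dots\cap X_j \quad (i\in[j]). \]
They partition $\Omega$ according to the last of $X_1,\dots,X_j$ that fails, if any does. The \emph{length} $h_{i,j}$ of $R_{i,j}$ is its number of factors, so that $h_{0,j}=j$ and $h_{i,j}=j-i+1$ for $i\in[j]$. For independent events of probability $\ee$, the runs have probabilities
\[ q_{0,j}\coloneqq\ee^j \quad\text{and}\quad q_{i,j}\coloneqq(1-\ee)\ee^{j-i}\quad (i\in[j]), \]
and these numbers add up to $1$. Finally, if $j<p$ and $0\le i\le j$, then
\begin{equation} \label{eext}
R_{i,j+1}=R_{i,j}\cap X_{j+1},\qquad q_{i,j+1}=\ee\, q_{i,j},\qquad h_{i,j+1}=h_{i,j}+1.
\end{equation}

\section{Correlations over combinatorial lines} \label{s3}

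We first prove the dichotomy for an abstract family of sequences of events, and then apply it to the family of all lines.

\subsection{An upper bound for runs}

In the next lemma, $R^w_{i,j}$ denotes the run $R_{i,j}$ of the sequence $X_1^w,\dots,X_p^w$.

\begin{lem} \label{runs}
Let $k\ge 2$ be an integer, let $\ee,\sigma,\eta>0$ satisfy \eqref{epar}, and let $p\in[k]$. For each $w$ in a nonempty set $W$ let $X_1^w,\dots,X_p^w$ be events, and assume that
\begin{equation} \label{ehyp}
|\PP(X_i^w)-\ee|\le\eta \quad\text{and}\quad \big|\PP(X_i^v\cap\dots\cap X_j^v)-\PP(X_i^w\cap\dots\cap X_j^w)\big|\le\eta
\end{equation}
for all $v,w\in W$ and $1\le i\le j\le p$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] For all $v\in W$ we have $|\PP(X_1^v\cap\dots\cap X_p^v)-\ee^p|\le\sigma$.
\item[(ii)] There are $j\in[p-1]$ and $i\in\{0,\dots,j\}$ such that for all $w\in W$ we have
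\[ \PP(R^w_{i,j})\ge\frac{\ee^{k-1}}{2k}\quad\text{and}\quad \PP(X^w_{j+1}\,|\,R^w_{i,j})\ge\ee+\frac{\sigma}{K_k}. \]
\end{enumerate}
\end{lem}

\begin{proof}
Increasing $\eta$, we may take $\eta=\sigma/K_k$. Set $\lambda\coloneqq\ee^{k-1}/(2k)$, and suppose that (ii) fails. We show by induction on $j\in[p]$ that
\begin{equation} \label{ekey}
\PP(R^v_{i,j})\le q_{i,j}+(3h_{i,j}-2)\eta \qquad\text{for all } v\in W \text{ and } 0\le i\le j.
\end{equation}
Note first that, since the runs ending at $j$ partition $\Omega$, this estimate implies
\begin{equation} \label{etwo}
-\frac{j(3j-1)}{2}\,\eta\le\PP(R^v_{0,j})-\ee^j\le(3j-2)\eta.
\end{equation}
Here the upper bound is the case $i=0$, and the lower bound follows by summing over $i\in[j]$.

For runs of length $1$, estimate \eqref{ekey} follows from the first part of \eqref{ehyp}. This covers the case $j=1$, as well as the case $i=j$ at every stage. Now assume \eqref{ekey} for some $j<p$, and let $0\le i\le j$. We claim that for \emph{some} $w\in W$,
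\begin{equation} \label{eone}
\PP(R^w_{i,j+1})\le q_{i,j+1}+(3h_{i,j}-1)\eta.
\end{equation}
Choose $w$ for which one of the two inequalities in (ii) is false.
\begin{itemize}
\item If $\PP(R^w_{i,j})\ge\lambda$, then the second one is false, and so $\PP(R^w_{i,j+1})\le\ee\,\PP(R^w_{i,j})+\eta$. By \eqref{eext} and \eqref{ekey}, this gives \eqref{eone}.
\item If $\PP(R^w_{i,j})<\lambda$, then $i\ne0$, because \eqref{etwo} and $j<k$ give $\PP(R^w_{0,j})\ge\ee^{k-1}-\sigma\ge\lambda$. Therefore $\PP(R^w_{i,j+1})<\lambda\le(1-\ee)\ee^{k-1}\le q_{i,j+1}$, and \eqref{eone} holds again.
\end{itemize}
The run $R_{i,j+1}$ is either one of the intersections in \eqref{ehyp} or the difference of two nested ones. Hence replacing $w$ by an arbitrary $v\in W$ changes its probability by at most $2\eta$. This turns \eqref{eone} into \eqref{ekey} for $j+1$, and the induction is complete.

By \eqref{eK}, estimate \eqref{etwo} with $j=p$ gives (i), except that for $p=k=2$ the lower bound is $-5\eta$ and we need $-4\eta$. In that case take $w$ as in \eqref{eone} with $i=j=1$. For every $v\in W$,
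\[ \PP(X_1^v\cap X_2^v)\ge\PP(X_1^w\cap X_2^w)-\eta=\PP(X_2^w)-\PP(R^w_{1,2})-\eta\ge\ee^2-4\eta. \qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose that part (i) fails for $G=\{u(\alpha_1),\dots,u(\alpha_p)\}$, where $u$ is a variable word and $\alpha_1,\dots,\alpha_p$ are distinct letters. Let $W$ be the set of variable words of length $n$, and put $X_a^w\coloneqq D_{w(\alpha_a)}$ for $a\in[p]$. Then \eqref{ehyp} holds, while part (i) of Lemma~\ref{runs} fails at $v=u$. Let $i,j$ be given by part (ii) of the lemma. Set $\beta\coloneqq\alpha_{j+1}$ and $\Gamma\coloneqq\{\alpha_1,\dots,\alpha_j\}$, and for $a\in[j]$ define an $(\alpha_a,\beta)$-insensitive process by
\[ E_t^{\alpha_a}\coloneqq
\begin{cases}
\Omega & \text{if } a<i,\\
(D_{t^{\beta\to\alpha_a}})^\complement & \text{if } a=i,\\
D_{t^{\beta\to\alpha_a}} & \text{if } a>i.
\end{cases} \]
If $\beta$ occurs in $t$, then changing each $\beta$ in $t$ to $x$ gives a variable word $w$ with $w(\beta)=t$ and $w(\alpha_a)=t^{\beta\to\alpha_a}$. Thus $S_t=R^w_{i,j}$ and $D_t=X^w_{j+1}$, and \eqref{econc} is the conclusion of the lemma. \qed

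\begin{rem}
The upper bound on $\sigma$ in \eqref{epar} can be omitted. It served only to exclude the possibility that $\PP(R^w_{0,j})<\lambda$ with $j<k$. If this does happen, then \eqref{etwo} and $\ee^j\ge 2k\lambda$ give $(2k-1)\lambda<j(3j-1)\eta/2$. Hence $\lambda<(3j-1)\eta$, and \eqref{eone} still holds.
\end{rem}

\section{Correlations over arbitrary sets} \label{s4}

\subsection{Definitions/Notation}

The notions below are those of \cite{DT}.

\subsubsection{Types}

Regard a tuple $(t_1,\dots,t_p)$ of $p\ge2$ distinct words of the same length as the columns of a matrix. Delete the constant rows, and then collapse each block of equal consecutive rows to one row. The tuple $(s_1,\dots,s_p)$ of the resulting columns is the \emph{type} of $(t_1,\dots,t_p)$, and the number of remaining rows is its \emph{dimension}. The type of the set $\{t_1,\dots,t_p\}$ is $\{s_1,\dots,s_p\}$. All singletons have the same, empty, type. A process is \emph{$\eta$-stationary with respect to types} if the values of $\PP(\bigcap_{t\in G}D_t)$ at any two sets $G$ of the same type differ by at most $\eta$.

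The type of a tuple determines the types of its subtuples. Indeed, deleting a constant row, or one of two equal adjacent rows, does not change the type, and each of these operations remains one of the same kind when some columns are discarded.

A tuple is \emph{$1$-separated} if each of its entries has a coordinate at which it differs from all earlier entries. This property passes to the type. A set is $1$-separated if one of its enumerations is.

\subsubsection{Simplicial processes}

Let $\mathbf r=(r_1,\dots,r_\ell)$ be a tuple of positive integers with sum $r$, and write $z\in A^r$ as a concatenation of blocks $z_b\in A^{r_b}$, $b\in[\ell]$. A process $\langle S_z:z\in A^r\rangle$ is \emph{$(\ell,\mathbf r)$-simplicial} if there are $\beta_1,\dots,\beta_\ell\in A$ such that
\[ S_z=\bigcap_{b=1}^{\ell}\ \bigcap_{\alpha\in A\setminus\{\beta_b\}}E_z^{b,\alpha}, \]
where $E_z^{b,\alpha}$ is $(\alpha,\beta_b)$-insensitive as a function of $z_b$ whenever the other blocks are fixed.

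We need only those $r$-dimensional combinatorial subspaces $V$ of $A^n$ which are obtained by fixing $n-r$ coordinates. Reading the free coordinates in order identifies $V$ with $A^r$, and a process indexed by $V$ is \emph{simplicial in $V$} if it is simplicial under this identification.

\subsection{The main result}

The following theorem contains \cite[Theorem 8.5]{DT}. Its $1$-separated case, with $r=n-m$, contains \cite[Theorem 7.2]{DT}.

\begin{thm} \label{general}
Let $\kappa\ge2$ and $n>m\ge1$ be integers, and let $\ee,\sigma,\eta>0$ satisfy \eqref{epar} with $\kappa$ in place of $k$. Let $\langle D_t:t\in A^n\rangle$ be $\eta$-stationary with respect to types, with $|\PP(D_t)-\ee|\le\eta$ for all $t$. Suppose that
\[ \Big|\PP\Big(\bigcap_{t\in G}D_t\Big)-\ee^{|G|}\Big|>\sigma \]
for a nonempty set $G\subseteq A^n$ with $|G|\le\kappa$ whose type has dimension at most $m$.

Then there is $\ell\in[m]$, with $\ell=1$ if $G$ is $1$-separated, for which the following holds. Given any tuple $\mathbf r=(r_1,\dots,r_\ell)$ of positive integers with sum $r\le n-m$, one can find an $r$-dimensional combinatorial subspace $V$ of $A^n$ and a process $\langle S_t:t\in V\rangle$, $(\ell,\mathbf r)$-simplicial in $V$, such that
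\begin{equation} \label{egen}
\PP(S_t)\ge\frac{\ee^{\kappa-1}}{2\kappa}\quad\text{and}\quad\PP(D_t\,|\,S_t)\ge\ee+\frac{\sigma}{K_\kappa}\qquad\text{for all } t\in V.
\end{equation}
\end{thm}

\subsection{Proof of Theorem \ref{general}}

We combine Lemma \ref{runs} with the insertion of projected blocks devised in \cite[Subsections 7.3 and 8.3]{DT}.

Since $\eta\le\sigma$, we have $p\coloneqq|G|\ge2$. Enumerate $G$, in a $1$-separated way if possible, and let $(s_1,\dots,s_p)$ be the type of this enumeration. Thus $s_a\in A^d$ for some $d\le m$. Let $W$ consist of all tuples $w=(w_1,\dots,w_p)$ of distinct elements of $A^n$ with this type, and put $X_a^w\coloneqq D_{w_a}$. Corresponding subtuples of members of $W$ have equal types, so \eqref{ehyp} holds. Part (i) of Lemma~\ref{runs}, with $\kappa$ in place of $k$, fails at the enumeration of $G$. Let $i,j$ be given by part (ii).

Choose coordinates $\iota_1<\dots<\iota_\ell$ in $[d]$ such that each of $s_1,\dots,s_j$ differs from $s_{j+1}$ in at least one of them. This is possible because the words $s_a$ are distinct, and in the $1$-separated case we take $\ell=1$. Set $\beta_b\coloneqq s_{j+1}(\iota_b)$.

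Given $\mathbf r$, fix a word $y$ of length $n-d-r$. For $z\in A^r$ and $a\in[p]$, form $w_a(z)\in A^n$ from $s_a$ by inserting the block $z_b^{\beta_b\to s_a(\iota_b)}$ immediately after coordinate $\iota_b$, for every $b\in[\ell]$, and then appending $y$. In the matrix of $w(z)\coloneqq(w_1(z),\dots,w_p(z))$, each row inserted after row $\iota_b$ is either constant or a copy of that row, and the appended rows are constant. Hence $w(z)\in W$. In $w_{j+1}(z)$ the blocks $z_b$ appear unchanged, so $z\mapsto w_{j+1}(z)$ identifies $A^r$ with an $r$-dimensional subspace $V$. For $t=w_{j+1}(z)$ define $S_t\coloneqq R^{w(z)}_{i,j}$. Since $D_t=X^{w(z)}_{j+1}$, the lemma gives \eqref{egen}.

It remains to check that this process is simplicial. Each factor of $R^{w(z)}_{i,j}$ is $D_{w_a(z)}$ or its complement, for some $a\le j$. Assign to it a pair $(b,\alpha)$ with $\alpha=s_a(\iota_b)\ne\beta_b$. The factor then depends on the block $z_b$ only through $z_b^{\beta_b\to\alpha}$. We may therefore take $E_z^{b,\alpha}$ to be the intersection of the factors to which $(b,\alpha)$ was assigned. \qed

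\end{document}
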